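\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\GEE}{\mathfrak{g}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\TM}{\mathsf{M}}
\newcommand{\TQ}{\mathsf{Q}}
\newcommand{\Te}{\widetilde{e}}
\newcommand{\Tf}{\widetilde{f}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\MARU}{\circledast}
\DeclareMathOperator{\Hom}{Hom}
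\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\ch}{\mathsf{ch}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Soc}{\mathsf{Soc}}
\DeclareMathOperator{\Cosoc}{\mathsf{Cosoc}}

\title[Hecke-Clifford superalgebras via a determinant]
{Hecke-Clifford superalgebras and crystals of type $D^{(2)}_l$ via a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsuchioka proved that, at a primitive $4l$-th root of unity, the affine and cyclotomic Hecke-Clifford superalgebras realize the enveloping algebra, the integrable highest weight modules and the crystals of type $D^{(2)}_l$. We give a short proof which starts from the basis theorem for the affine superalgebra. One determinant gives the formal character of any supermodule induced from one cyclotomic quotient to the next. This formula yields the Chevalley relations, integrability and the irreducibility of the Kato supermodules, and no calculation with supermodules of low rank is needed.
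\end{abstract}

\maketitle

\section{Introduction}

Branching rules for Hecke algebras at roots of unity are governed by affine Lie algebras. In type $A^{(1)}_n$ this goes back to Lascoux-Leclerc-Thibon~\cite{LLT} and Ariki~\cite{Ari}, and a purely algebraic treatment is due to Grojnowski~\cite{Gr} and Grojnowski-Vazirani~\cite{GV}. Brundan and Kleshchev~\cite{BK} carried that treatment over to the affine Hecke-Clifford superalgebras $\MH_n$ of Jones and Nazarov~\cite{JN}, and found type $A^{(2)}_{2l}$ when the parameter $q$ has odd order. Tsuchioka~\cite{Tsu} found type $D^{(2)}_l$ when $q$ has order $4l$.

We know of two routes to Tsuchioka's theorem.

\smallskip
\noindent(a) The proof in \cite{Tsu} obtains the Serre relations from explicit supermodules over $\MH_2$, $\MH_3$ and $\MH_4$. It then follows \cite{BK}, using the basis, Mackey and biadjointness theorems for cyclotomic quotients, an analysis of Jordan blocks, and the Kashiwara-Saito characterization of crystals.

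\smallskip
\noindent(b) Kang, Kashiwara and Tsuchioka~\cite{KKT} relate a completion of $\MH_n$ to a quiver Hecke superalgebra. One can then apply the categorification theorem of Kang, Kashiwara and Oh~\cite{KKO}, which extends that of Kang and Kashiwara~\cite{KK} and rests on natural isomorphisms lifting the $\mathfrak{sl}_2$-relations. This route also gives a graded refinement, which we do not consider.

\smallskip
The aim of this paper is a shorter proof of the whole theorem. Let $K(\infty)$ be the sum over $n\ge0$ of the Grothendieck groups of integral $\MH_n$-supermodules, and let $B(\infty)$ be its basis of irreducibles. For the cyclotomic quotients $\MH^\lambda_n$ define $K(\lambda)$ and $B(\lambda)$ in the same way, and let $K(\lambda)^*$ be the sum of the Grothendieck groups of projectives.

\begin{Thm}[{\cite[Theorem 1.1 and \S6]{Tsu}}]\label{main}
Let $F$ be an algebraically closed field with $\operatorname{char}F\neq2$, let $q\in F$ be a primitive $4l$-th root of unity with $l\ge2$, and let $\lambda$ be a dominant integral weight of type $D^{(2)}_l$. Then each $\MH^\lambda_n$ is finite-dimensional, and the following hold.
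\begin{enumerate}
\item The graded dual $K(\infty)^*$ is isomorphic to the positive part $U^+_\Z$ of the Kostant form as a graded Hopf algebra over $\Z$ \textup{(Theorem \ref{hopf})}.
\item The root operators make $K(\lambda)_\Q$ the integrable highest weight module $V(\lambda)$. The Cartan map embeds $K(\lambda)^*$ as $U^-_\Z[\one]$, the canonical pairing becomes the Shapovalov form, and $K(\lambda)$ is the dual lattice \textup{(Theorem \ref{hw})}.
\item $B(\infty)$ is isomorphic to Kashiwara's crystal $\B(\infty)$ \textup{(Theorem \ref{crystal})}.
\item $B(\lambda)$ is isomorphic to Kashiwara's crystal $\B(\lambda)$ \textup{(Theorem \ref{crystal})}.
\end{enumerate}
\end{Thm}

The proof rests on Theorem \ref{key}, which says that $i$-induction acts on formal characters by inserting the letter $i$:
\[
[k_1\cdots k_n]\longmapsto\sum_{p=0}^n\langle h_i,\lambda-\alpha_{k_1}-\cdots-\alpha_{k_p}\rangle\,[k_1\cdots k_p\,i\,k_{p+1}\cdots k_n].
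\]
To prove it we write the induced supermodule as the cokernel of a square matrix over $F[z^{\pm1}]$. Over $F(z)$ the intertwiners put this matrix in block diagonal form, and the coefficients above are the orders of vanishing of the blocks. The relation $[e_i,f_j]=\delta_{ij}h_i$ can be read off from the formula, and Kato's irreducibility theorem follows from the special case of words in one letter.

About $\MH_n$ we quote only Proposition \ref{basis}: the basis theorem and the centrality of symmetric polynomials. The other quoted results are generalities on superalgebras, Kac-Moody algebras and global bases, stated in \S\ref{prelim}.

Several ideas are borrowed. The presentation of the induced supermodule is the Hecke-Clifford analogue of the exact sequence of Kang and Kashiwara~\cite{KK}. Treating the cyclotomic quotients first, deducing the Serre relations from integrability and using perfect bases all follow \cite{KK,KKO}. Those papers work with a grading; here the determinant takes its place, in the manner of Jantzen~\cite{Jan}. Weights are read off from zeros and poles of rational functions in the Heisenberg categorifications of Brundan, Savage and Webster~\cite{BSW,BS}. The insertion operator is the familiar action on a contragredient Verma module; compare~\cite{SV}. Proposition \ref{perfect} is due to Berenstein and Kazhdan~\cite{BeK}, and the arguments of \S\ref{ops} are those of \cite{Gr,GV,BK}; we include their short proofs. As far as we know, the proofs of Theorems \ref{key} and \ref{kato} are new.

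\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{prelim} collects the general facts, and \S\ref{alg} introduces the superalgebras. The character formula is proved in \S\ref{calc}. Section \ref{irr} treats the irreducible supermodules, and \S\ref{final} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Superalgebras and supermodules}
Throughout, $F$ and $q$ are as in Theorem \ref{main}. Our conventions are those of \cite[\S2]{BK}. Supermodules are finite-dimensional, except for the auxiliary ones in the proof of Theorem \ref{key}. The space $\Hom$ contains both even and odd maps. We regard $M$ and its parity shift $\Pi M$ as isomorphic, and they have the same class $[M]$ in the Grothendieck group.

An irreducible $M$ has type $\TQ$ if it admits an odd involution, and then $\dim\End M=2$. Otherwise it has type $\TM$ and $\dim\End M=1$. Let $M$ and $N$ be irreducible over $A$ and $A'$. The $A\otimes A'$-supermodule $M\otimes N$ is irreducible unless both have type $\TQ$, in which case it is the sum of an irreducible and its parity shift. Write $M\MARU N$ for the irreducible so obtained. It has type $\TM$ exactly when the types of $M$ and $N$ agree. Every irreducible $A\otimes A'$-supermodule arises from a unique pair $([M],[N])$.

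If $A$ is finite-dimensional and $P_M$ is the projective cover of $M$, then $\dim\Hom(P_M,N)=[N:M]\dim\End M$ for every $N$. The \emph{canonical pairing} is $\langle[P_M],[N]\rangle=[N:M]$. The \emph{Cartan map} $\omega$ sends a projective to its class among all supermodules.

\subsection{Lie theory}\label{lie}
Let $I=\{0,\dots,l-1\}$. Put $d_i=2$ for $i\in\{0,l-1\}$ and $d_i=1$ otherwise. The Cartan matrix of type $D^{(2)}_l$ is
\[
a_{ij}=\langle h_i,\alpha_j\rangle=
\begin{cases}2&\text{if }i=j,\\-d_i&\text{if }|i-j|=1,\\0&\text{otherwise.}\end{cases}
\]
Let $\GEE$ be its Kac-Moody algebra over $\Q$, with Cartan subalgebra $\mathfrak h$, linearly independent simple roots $\alpha_i$, fundamental weights $\Lambda_i$ and dominant integral weights $P^+$. Put $Q^+=\sum_i\Z_{\ge0}\alpha_i$. The algebra $U_\Q$ is generated by the $e_i,f_i,h_i$, and $U^\pm_\Q$ are its two halves. The subrings $U^+_\Z$ and $U^-_\Z$ are generated by the $e_i^{(r)}=e_i^r/r!$ and the $f_i^{(r)}$. Let $\tau$ be the antiautomorphism exchanging $e_i$ and $f_i$. We use the following facts.

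\begin{enumerate}
\item[(L1)] $\GEE$ is defined by the Chevalley and Serre relations. Integrable modules in category $\MO$ are completely reducible \cite[Theorems 9.11, 10.7]{Kac}.
\item[(L2)] For $\lambda\in P^+$, the irreducible module $V(\lambda)=U^-_\Q v_\lambda$ is integrable. It has a non-degenerate symmetric form, the Shapovalov form, with $(v_\lambda,v_\lambda)=1$ and $(ux,x')=(x,\tau(u)x')$. The map $u\mapsto uv_\lambda$ is injective on $U^-_\Q$ in degrees at most $\min_i\lambda(h_i)$ \cite[\S9.4, Corollary 10.4]{Kac}.
\item[(L3)] $V(\lambda)$ has a basis of weight vectors $G(b)$, $b\in\B(\lambda)$, such that $e_iG(b)-\ep_i(b)G(\Te_ib)$ is a combination of the $G(b')$ with $\ep_i(b')<\ep_i(b)-1$. This is the classical limit of the upper global basis \cite[Lemma 5.1.1]{Ka2}.
\item[(L4)] If all $\lambda(h_i)\ge n$, then the colored graphs $\B(\infty)$ and $\B(\lambda)$ agree within distance $n$ of the highest vertex \cite[Theorem 5]{Ka1}.
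\end{enumerate}

\subsection{Words}
Let $\Sh$ be the $\Q$-vector space with basis the words $[\bk]=[k_1\cdots k_n]$ in the alphabet $I$, including the empty word $[\emptyset]$. The \emph{content} of $\bk$ is $\alpha(\bk)=\sum_p\alpha_{k_p}$. Given $\lambda\in P^+$, let $\mathfrak h$ act on $[\bk]$ by the weight $\lambda-\alpha(\bk)$, and put
\begin{align*}
e_i[k_1\cdots k_n]&=\delta_{i,k_n}[k_1\cdots k_{n-1}],\qquad e_i[\emptyset]=0,\\
f_i[k_1\cdots k_n]&=\sum_{p=0}^n\langle h_i,\lambda-\alpha_{k_1}-\cdots-\alpha_{k_p}\rangle\,[k_1\cdots k_p\,i\,k_{p+1}\cdots k_n].
\end{align*}
In $e_if_j[\bk]$ the terms with $p<n$ add up to $f_je_i[\bk]$, and the term with $p=n$ is $\delta_{ij}h_i[\bk]$. So $\Sh$ is a module over the Lie algebra $\widetilde\GEE$ defined by all relations of $\GEE$ except the Serre relations.

\begin{Prop}\label{recog}
Let $K'\subseteq\Sh$ be the submodule generated by $[\emptyset]$. If a submodule $K\supseteq K'$ has the same set of weights as $K'$, then $K=K'\cong V(\lambda)$.
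\end{Prop}

\begin{proof}
The common kernel of the $e_i$ is $\Q[\emptyset]$, so every non-zero submodule contains $[\emptyset]$. Thus $K'$ is the irreducible $\widetilde\GEE$-module of highest weight $\lambda$, that is, $K'\cong V(\lambda)$.

It follows that each $K^\mu=\bigoplus_{r\in\Z}K_{\mu+r\alpha_i}$ is a finite-dimensional module over $\mathfrak{sl}_2=\langle e_i,f_i,h_i\rangle$. For $j\ne i$, the vector $e_j$ of the finite-dimensional $\mathfrak{sl}_2$-module $\Hom(K^\mu,K^{\mu+\alpha_j})$ has weight $a_{ij}$ and is killed by $\ad f_i$. Hence $(\ad e_i)^{1-a_{ij}}e_j=0$ on $K$. The same argument applies to $f_j$. So $K$ is an integrable $\GEE$-module in category $\MO$ with only one line of singular vectors, and it is irreducible by (L1).
\end{proof}

Let $\MF$ be the free $\Q$-algebra on the $e_i$, and $\MF_\Z$ the subring generated by the $e_i^{(r)}$. For $u\in\MF$ and $x\in\Sh$, let $\langle u,x\rangle$ be the coefficient of $[\emptyset]$ in $ux$. Then $e_{k_1}\cdots e_{k_n}$ is dual to $[k_1\cdots k_n]$. Declare the $e_i$ primitive. The graded dual of the Hopf algebra $\MF$ is then $\Sh$, with the shuffle product and the deconcatenation coproduct.

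\subsection{Perfect bases}
For $0\ne x\in V(\lambda)$ put $\ep_i(x)=\max\{m\mid e_i^mx\ne0\}$. A basis $B$ of weight vectors is \emph{perfect} if there are injections $\Te_i\colon\{b\in B\mid\ep_i(b)>0\}\to B$ such that
\[
e_ib\in\Q^\times\Te_ib+\operatorname{span}\{b'\in B\mid\ep_i(b')<\ep_i(b)-1\}.
\]
This forces $\ep_i(\Te_ib)=\ep_i(b)-1$. The graph of $B$ has an $i$-arrow from $\Te_ib$ to $b$.

\begin{Prop}[\cite{BeK}]\label{perfect}
The graph of any perfect basis of $V(\lambda)$ is isomorphic to $\B(\lambda)$, by a bijection preserving weights.
\end{Prop}

\begin{proof}
By (L3) it suffices to compare two perfect bases $B$ and $B'$. Let $\bi=(i_1,i_2,\dots)$ contain every element of $I$ infinitely often. For a weight vector $x\ne0$ define $s_\bi(x)=(m_1,m_2,\dots)$ by $m_1=\ep_{i_1}(x)$, $m_2=\ep_{i_2}(e_{i_1}^{m_1}x)$, and so on. This process ends in $\Q v_\lambda$.

Expand $x$ in $B$, and let $m$ be the maximum of $\ep_i$ on its support. Then $m=\ep_i(x)$, and the support of $e_i^mx$ consists of the $\Te_i^mb$ with $b$ in the support of $x$ and $\ep_i(b)=m$. Hence $s_\bi$ is injective on $B$, and $s_\bi(x)$ is the lexicographic maximum of $s_\bi$ on the support of $x$.

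Let $\bj$ be a second such sequence. In a given weight space, the vectors $x$ with $s_\bi(x)\le s$ and $s_\bj(x)\le s'$ form, together with $0$, a subspace spanned by the elements of $B$ which it contains. The dimensions of these subspaces determine the set $\{(s_\bi(b),s_\bj(b))\mid b\in B\}$, which is therefore the same for $B'$. So there is a bijection $B\to B'$ preserving weights and every $s_\bi$. It commutes with $\Te_i$, because for $i_1=i$ the operator $\Te_i$ lowers the first entry of $s_\bi$ by one and fixes the others.
\end{proof}

\section{Affine and cyclotomic Hecke-Clifford superalgebras}\label{alg}

\subsection{Definition and basis}
Put $\xi=q-q^{-1}$.

\begin{Def}
The superalgebra $\MH_n$ has even generators $X_1^{\pm1},\dots,X_n^{\pm1}$, $T_1,\dots,T_{n-1}$ and odd generators $C_1,\dots,C_n$. The $X_j$ commute, the $T_k$ satisfy the braid relations, $T_k$ commutes with $X_j$ and $C_j$ for $j\ne k,k+1$, and
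\begin{gather*}
C_j^2=1,\quad C_jX_j=X_j^{-1}C_j,\quad C_jC_k=-C_kC_j,\quad C_jX_k=X_kC_j\quad(j\ne k),\\
T_k^2=\xi T_k+1,\quad T_kC_k=C_{k+1}T_k,\quad(T_k+\xi C_kC_{k+1})X_kT_k=X_{k+1}.
\end{gather*}
\end{Def}

These relations imply
\begin{equation}\label{rels}
\begin{split}
T_kC_{k+1}&=C_kT_k-\xi(C_k-C_{k+1}),\\
T_kX_k&=X_{k+1}T_k-\xi(X_{k+1}+C_kC_{k+1}X_k),\\
T_kX_{k+1}&=X_kT_k+\xi(1-C_kC_{k+1})X_{k+1}.
\end{split}
\end{equation}
Let $\MA_n$ be the subalgebra generated by the $X_j^{\pm1}$ and $C_j$. The symmetric group $\mathfrak S_n=\langle s_1,\dots,s_{n-1}\rangle$ acts on it by permuting indices. The elements $Y_j=X_j+X_j^{-1}$ are central in $\MA_n$. By \eqref{rels}, with $<$ the Bruhat order,
\begin{equation}\label{tri}
aT_w\in T_w\,w^{-1}(a)+\sum_{u<w}T_u\MA_n\qquad(a\in\MA_n,\ w\in\mathfrak S_n).
\end{equation}

\begin{Prop}[{\cite[Theorems 2.2, 2.3]{BK}}]\label{basis}
The elements $T_wX_1^{m_1}\cdots X_n^{m_n}C_1^{c_1}\cdots C_n^{c_n}$ with $w\in\mathfrak S_n$, $m_j\in\Z$ and $c_j\in\{0,1\}$ form a basis of $\MH_n$. Symmetric polynomials in $Y_1,\dots,Y_n$ are central.
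\end{Prop}

Roots of unity of even order are excluded in \cite{BK}, but an indeterminate $q$ is allowed. For indeterminate $q$ the monomials span the $F[q^{\pm1}]$-form by the relations, so they are a basis of it, and both assertions specialize to every $q\in F^\times$.

We write $\MH_{m,n}\cong\MH_m\otimes\MH_n$ for the parabolic subalgebra of $\MH_{m+n}$.

\subsection{Intertwiners}
Let $x=X_k$ and $x'=X_{k+1}$, so that $Y_k-Y_{k+1}=(x-x')(xx'-1)/xx'$. The square of this element is central in the subalgebra generated by $\MA_n$ and $T_k$. After inverting it we can define the intertwiner of \cite[\S3]{JN}:
\[
\Phi_k=T_k+\Gamma_k,\qquad\Gamma_k=\frac{\xi x'}{x-x'}-\frac{\xi}{xx'-1}\,C_kC_{k+1}.
\]

\begin{Lem}\label{inter}
We have $\Phi_ka=s_k(a)\Phi_k$ for $a\in\MA_n$, and $\Phi_k^2=g(Y_k,Y_{k+1})$, where
\[
g(u,u')=1-\xi^2\,\frac{uu'-4}{(u-u')^2}.
\]
\end{Lem}

\begin{proof}
The relation $T_kC_k=C_{k+1}T_k$ and the relations \eqref{rels} say that $T_ka-s_k(a)T_k=s_k(a)\Gamma_k-\Gamma_ka$ for $a=C_k,C_{k+1},x,x'$. This gives the first claim. Since $\Gamma_k+s_k(\Gamma_k)=-\xi$, the quadratic relation for $T_k=\Phi_k-\Gamma_k$ becomes
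\[
\Phi_k^2=1+s_k(\Gamma_k)\Gamma_k=1-\frac{\xi^2xx'}{(x-x')^2}-\frac{\xi^2xx'}{(xx'-1)^2}=g(Y_k,Y_{k+1}).\qedhere
\]
\end{proof}

\subsection{Blocks and formal characters}
For $j\in\Z$ put
\[
q(j)=2\,\frac{q^{2j+1}+q^{-2j-1}}{q+q^{-1}}.
\]
Then $q(i)=q(j)$ exactly when $i\equiv j$ or $i\equiv-1-j\pmod{2l}$. So every value is taken exactly once on $I$, and $q(-1)=q(0)=2$, $q(l-1)=q(l)=-2$. For $i\in I$ the equation $b+b^{-1}=q(i)$ has $2/d_i$ solutions, each of multiplicity $d_i$.

A supermodule $M$ over a subalgebra of $\MH_n$ containing $\MA_n$ is \emph{integral} if all eigenvalues of the $Y_j$ lie in $q(I)$. Then $M=\bigoplus_{\bk\in I^n}M_\bk$, where $M_\bk$ is the generalized eigenspace of $(Y_1,\dots,Y_n)$ for $(q(k_1),\dots,q(k_n))$. Let $\Rep\MH_n$ be the category of integral $\MH_n$-supermodules. By Proposition \ref{basis}, each $M\in\Rep\MH_n$ is the direct sum of the subsupermodules $\bigoplus_{\alpha(\bk)=\beta}M_\bk$ over $\beta\in Q^+$. We say that this summand lies in the \emph{block} $\beta$.

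The irreducible integral $\MA_1$-supermodules are the $L(i)$, $i\in I$, where $L(i)$ is induced from the character $X_1\mapsto b$ of $F[X_1^{\pm1}]$ with $b+b^{-1}=q(i)$. It has dimension $2$, and has type $\TQ$ exactly when $d_i=2$. Call $\beta=\sum m_i\alpha_i$ \emph{odd} or \emph{even} according to the parity of $m_0+m_{l-1}$. If $\bk\in I^n$ has content $\beta$, the irreducible $\MA_n$-supermodule $L(k_1)\MARU\cdots\MARU L(k_n)$ has type $\TQ$ exactly when $\beta$ is odd, and its dimension is
\[
\kappa(\beta)=2^{\,n-\lfloor(m_0+m_{l-1})/2\rfloor}.
\]
The \emph{formal character} of an integral $M$ counts these composition factors:
\[
\ch M=\sum_\bk\frac{\dim M_\bk}{\kappa(\alpha(\bk))}\,[\bk]\in\Sh.
\]
Filtering an induced supermodule by the length of minimal coset representatives and using \eqref{tri}, we obtain the usual shuffle lemma.

\begin{Lem}\label{shuffle}
If $Z$ is an integral $\MH_{m,n}$-supermodule, then $\Ind^{\MH_{m+n}}_{\MH_{m,n}}Z$ is integral. Its character arises from $\ch Z$ by replacing each word with the shuffle product of its first $m$ letters and its last $n$ letters.
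\end{Lem}

Two more constants keep track of powers of $2$. Put $t(\beta)=1$ for even $\beta$ and $t(\beta)=2$ for odd $\beta$. Put $\nu_i(\beta)=t(\beta)$ if $d_i=2$, and $\nu_i(\beta)=2$ if $d_i=1$. In each case one sees that
\begin{equation}\label{two}
\frac{\kappa(\beta+\alpha_i)}{\kappa(\beta)}=\nu_i(\beta+\alpha_i)=\frac{4}{d_i\,\nu_i(\beta)},
\qquad
\frac{t(\beta)}{\nu_i(\beta)}=\frac{t(\beta+\alpha_i)}{\nu_i(\beta+\alpha_i)}.
\end{equation}

\subsection{Cyclotomic quotients}
\begin{Def}
For $\lambda\in P^+$ put
\[
R_\lambda(z)=(z-1)^{\lambda(h_0)}(z+1)^{\lambda(h_{l-1})}\prod_{i=1}^{l-2}(z^2-q(i)z+1)^{\lambda(h_i)}.
\]
Let $\MH_n^\lambda=\MH_n/\langle R_\lambda(X_1)\rangle$ for $n\ge1$. Let $\MH^\lambda_0=\MH_0=F$, with trivial supermodule $\one$.
\end{Def}

Since $R_\lambda(z^{-1})=\pm z^{-\deg R_\lambda}R_\lambda(z)$, we have $R_\lambda(X_1)\MA_1=\MA_1R_\lambda(X_1)$. Any integral supermodule is killed by $R_\lambda(X_1)$ once all $\lambda(h_i)$ are large.

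The Cartan matrix enters through the next lemma.

\begin{Lem}\label{cartan}
Let $y=z+z^{-1}$, $b\in F^\times$ and $j\in I$. If $b+b^{-1}=q(i)$ with $i\in I$, then $R_\lambda(z)$ and $g(y,q(j))$ have orders $\lambda(h_i)$ and $-a_{ij}$ at $z=b$. If $b+b^{-1}\notin q(I)$, both have order $0$.
\end{Lem}

\begin{proof}
The claim for $R_\lambda$ is clear. From $q(j-1)+q(j+1)=(2+\xi^2)q(j)$ and $q(j-1)q(j+1)=q(j)^2+4\xi^2$ we get
\[
g(y,q(j))=\frac{(y-q(j-1))(y-q(j+1))}{(y-q(j))^2}.
\]
Now use that $y-q(i)$ has order $d_i$ at $b$, and that $q(-1)=q(0)$ and $q(l)=q(l-1)$.
\end{proof}

\section{A character calculation}\label{calc}

\subsection{The character of an induced supermodule}

\begin{Thm}\label{key}
Let $M$ be an integral $\MH^\lambda_n$-supermodule in the block $\beta$. Then $\MH^\lambda_{n+1}\otimes_{\MH^\lambda_n}M$ is finite-dimensional and integral. It is the direct sum over $i\in I$ of its components $\Ind_iM$ in the blocks $\beta+\alpha_i$, and
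\[
\ch\Ind_iM=\nu_i(\beta)\,f_i\ch M.
\]
\end{Thm}

\begin{proof}
Write $R=R_\lambda$, $S=F[z^{\pm1}]$ and $y=z+z^{-1}$. Parities play no role in this proof.

\smallskip
\emph{Step 1: a presentation.}
Let $h\mapsto h'$ be the embedding $\MH_n\to\MH_{n+1}$ which raises all indices by one. Its image $\MH_n'$ acts on $M$ by transport of structure. Put
\[
V=\MH_{n+1}\otimes_{\MH_n}M,\qquad W=\MH_{n+1}\otimes_{\MH'_n}M.
\]
Let $z$ act by right multiplication on the first factor, by $X_{n+1}$ on $V$ and by $X_1$ on $W$. Put $E=S\otimes(M\oplus M)$, and define $S$-linear maps $\eta\colon E\to V$ and $\zeta\colon E\to W$ by
\[
\eta(m_0,m_1)=1\otimes m_0+C_{n+1}\otimes m_1,\qquad\zeta(m_0,m_1)=1\otimes m_0+C_1\otimes m_1.
\]
By Proposition \ref{basis},
\begin{equation}\label{free}
V=\bigoplus_{p=1}^{n+1}T_p\cdots T_n\,\eta(E),\qquad W=\bigoplus_{p=1}^{n+1}T_{p-1}\cdots T_1\,\zeta(E),
\end{equation}
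and each summand is a copy of $E$. Let $V_p$ be the sum of the summands of $V$ with index $\ge p$, and $W_p$ the sum of those of $W$ with index $\le p$. By \eqref{tri} these are $\MA_{n+1}$-stable, and $(Y_1,\dots,Y_{n+1})$ acts on $V_p/V_{p+1}\cong E\cong W_p/W_{p-1}$ as
\[
Y^{(p)}=(Y_1,\dots,Y_{p-1},\,y,\,Y_p,\dots,Y_n).
\]

We have $R(X_1)V_2=0$, because $X_1$ commutes with $T_2,\dots,T_n$ and $R(X_1)$ kills $M$ (if $n=0$, then $V_2=0$). Put $T=T_1\cdots T_n$. For a generator $h$ of $\MH_n$, the braid relations and \eqref{tri} give
\[
h'T\otimes m\equiv T\otimes hm,\qquad X_1T\otimes m\equiv z(T\otimes m)\pmod{V_2}.
\]
Since $R(X_1)$ commutes with $\MH'_n$, there is a well-defined map
\[
\rho\colon W\longrightarrow V,\qquad h\otimes m\longmapsto hR(X_1)T\otimes m,
\]
linear over $\MH_{n+1}$ and over $S$. Also $V=V_2+\MA_1T\otimes M$ by \eqref{tri}, and $R(X_1)\MA_1=\MA_1R(X_1)$. Hence the image of $\rho$ is $\MH_{n+1}R(X_1)V$, and
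\[
\operatorname{Coker}\rho=\MH^\lambda_{n+1}\otimes_{\MH^\lambda_n}M.
\]

\smallskip
\emph{Step 2: block diagonal form.}
In this step we extend scalars from $S$ to $F(z)$ without changing notation. Each joint eigenvalue of $(Y_1,\dots,Y_{n+1})$ on $V$ has exactly one entry $y$, the others being in $F$. So $V_p=\bigoplus_{r\ge p}V^{(r)}$, where $V^{(r)}$ is the generalized $y$-eigenspace of $Y_r$.

The space $V^{(k)}\oplus V^{(k+1)}$ is the generalized kernel of $(Y_k-y)(Y_{k+1}-y)$. It is therefore stable under $\MA_{n+1}$ and $T_k$, and $Y_k-Y_{k+1}$ is invertible on it. So $\Phi_k$ acts on it and interchanges the two summands, while $\Gamma_k$ preserves each. The same holds for $W$, and $\rho$ commutes with $\Phi_k$. Define
\[
\eta_p=\Phi_p\cdots\Phi_n\,\eta\colon E\to V^{(p)},\qquad\zeta_p=\Phi_{p-1}\cdots\Phi_1\,\zeta\colon E\to W^{(p)}.
\]
By Lemma \ref{inter}, $Y_j\eta_p=\eta_pY_j^{(p)}$ and $Y_j\zeta_p=\zeta_pY_j^{(p)}$. Moreover
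\begin{equation}\label{unitri}
\eta_p\equiv T_p\cdots T_n\,\eta\pmod{V_{p+1}},\qquad\zeta_p\equiv T_{p-1}\cdots T_1\,\zeta\pmod{W_{p-1}}.
\end{equation}
The first congruence follows by descending induction on $p$, since $\Gamma_p\eta_{p+1}$ takes values in $V_{p+1}$ and $T_pV_{p+2}\subseteq V_{p+2}$. The second is proved in the same way.

As $R(X_1)$ kills $V_2$, \eqref{unitri} and Lemma \ref{inter} give, for $c\in\{0,1\}$,
\[
\rho(C_1^c\otimes m)=C_1^cR(X_1)\,\Phi_1\cdots\Phi_n(1\otimes m)=\Phi_1\cdots\Phi_n\bigl(C_{n+1}^cR(X_{n+1})\otimes m\bigr).
\]
That is, $\rho\zeta_1=R(z)\eta_1$. Next, $\Phi_r\eta_r=\Phi_r^2\eta_{r+1}=\eta_{r+1}\,g(y,Y_r)$. Applying $\Phi_1,\dots,\Phi_{p-1}$ in turn, we obtain
\begin{equation}\label{diag}
\rho\,\zeta_p=\eta_p\,G_p,\qquad G_p=R(z)\prod_{r<p}g(y,Y_r)\in\End_{F(z)}(E).
\end{equation}

\smallskip
\emph{Step 3: orders of vanishing.}
Fix a basis of $M$, and hence $S$-bases of $V$ and $W$ by \eqref{free}. The changes of basis in \eqref{unitri} are unitriangular, so $\det\rho=\prod_p\det G_p$. By Lemma \ref{cartan}, this is non-zero and vanishes at $b\in F^\times$ only if $b+b^{-1}\in q(I)$. Hence $\operatorname{Coker}\rho$ is finite-dimensional, and is the direct sum of the generalized eigenspaces $N^b$ of $z$ for such $b$. Fix $b$ with $b+b^{-1}=q(i)$. The filtration induced by the $V_p$ shows that $N^b$ is integral and lies in the block $\beta+\alpha_i$.

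Let $S_b$ be the local ring of $S$ at $z=b$, so that $N^b=\operatorname{Coker}(S_b\otimes\rho)$. On $V$ and $W$, each $Y_j$ is killed by a product of factors $Y_j-y$ and $Y_j-q(k)$. By the Chinese remainder theorem, for each $\bk\in I^{n+1}$ there is a polynomial $\iota_\bk\in S_b[Y_1,\dots,Y_{n+1}]$ which acts idempotently on $S_b\otimes V$ and $S_b\otimes W$, and projects onto the part where the $Y_j$ have eigenvalues congruent to $q(k_j)$ modulo $z-b$. Evaluated at $Y^{(p)}$, it projects $S_b\otimes E$ onto
\[
E_{p,\bk}=\begin{cases}S_b\otimes(M_{\bk^p}\oplus M_{\bk^p})&\text{if }k_p=i,\\0&\text{otherwise,}\end{cases}
\]
where $\bk^p$ is $\bk$ with the $p$-th letter deleted.

Let $p$ vary and let $x$ run through a basis of $E_{p,\bk}$. The vectors $\iota_\bk T_p\cdots T_n\eta(x)$ form an $S_b$-basis of $\iota_\bk(S_b\otimes V)$. By \eqref{unitri}, the vectors $\eta_p(x)=\iota_\bk\eta_p(x)$ are obtained from them by a unitriangular matrix over $F(z)$. The same holds for $W$. So by \eqref{diag}, the determinant of $\rho\colon\iota_\bk(S_b\otimes W)\to\iota_\bk(S_b\otimes V)$ is
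\[
\prod_p\det(G_p|_{E_{p,\bk}})=\prod_{p:\,k_p=i}\Bigl(R(z)\prod_{r<p}g(y,q(k_r))\Bigr)^{2\dim M_{\bk^p}}.
\]
Over a discrete valuation ring, the length of a cokernel is the order of the determinant. Therefore Lemma \ref{cartan} gives
\[
\dim N^b_\bk=2\sum_{p:\,k_p=i}\langle h_i,\lambda-\alpha_{k_1}-\cdots-\alpha_{k_{p-1}}\rangle\dim M_{\bk^p}.
\]
Sum over the $2/d_i$ values of $b$, divide by $\kappa(\beta+\alpha_i)$ and use \eqref{two}.
\end{proof}

\begin{Cor}\label{blocks}
$\MH^\lambda_n$ is finite-dimensional, and all its supermodules are integral. If it has a non-zero supermodule in the block $\beta$, then $f_{k_n}\cdots f_{k_1}[\emptyset]\ne0$ for some $\bk$ of content $\beta$.
\end{Cor}

\begin{proof}
By induction on $n$, the regular supermodule is $\bigoplus_{\bk\in I^n}\Ind_{k_n}\cdots\Ind_{k_1}\one$. The summand indexed by $\bk$ lies in the block $\alpha(\bk)$, and its character is a positive multiple of $f_{k_n}\cdots f_{k_1}[\emptyset]$. Every supermodule is a quotient of a free one.
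\end{proof}

Thus $B(\lambda)\subseteq B(\infty)$ and $K(\lambda)\subseteq K(\infty)$, and $K(\infty)$ is the union of the $K(\lambda)$.

\subsection{Root operators}
For $M\in\Rep\MH_n$ and $0\le m\le n$, let $\Delta_{i^m}M$ be the sum of the $M_\bk$ with $\bk$ ending in $m$ letters $i$. It is an $\MH_{n-m,m}$-supermodule and depends exactly on $M$. Put $\ep_i(M)=\max\{m\mid\Delta_{i^m}M\ne0\}$. Let $\Res_iM$ be the restriction of $\Delta_iM$ to $\MH_{n-1}$, with $\Res_i\one=0$.

\begin{Def}\label{root}
For an irreducible $M$ in the block $\beta$ put
\[
e_i[M]=\frac{[\Res_iM]}{\nu_i(\beta)},\qquad f_i[M]=\frac{[\Ind_iM]}{\nu_i(\beta)}.
\]
This defines $e_i$ on $K(\infty)_\Q$, and both $e_i$ and $f_i$ on $K(\lambda)_\Q$.
\end{Def}

The root operators of \cite[\S4.3]{Tsu} are all of $\Res_iM$ and $\Ind_iM$ when $q(i)=\pm2$ and $M$ has type $\TM$, and half of them otherwise. By Corollary \ref{type} below they agree with Definition \ref{root}. By \eqref{two} and Theorem \ref{key},
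\begin{equation}\label{commute}
\ch\circ\,e_i=e_i\circ\ch,\qquad\ch\circ\,f_i=f_i\circ\ch.
\end{equation}

\section{Irreducible supermodules}\label{irr}

\subsection{Kato supermodules}
Put $L(i^m)=\MH_m\otimes_{\MA_m}L(i)^{\MARU m}$. By \eqref{tri}, $\ch L(i^m)=m!\,[i^m]$.

\begin{Thm}\label{kato}
$L(i^m)$ is the only irreducible in the block $m\alpha_i$. It has the same type as $L(i)^{\MARU m}$.
\end{Thm}

\begin{proof}
Let $A$ be any superalgebra, and let $L\ne0$ be an $A\otimes\MH_m$-supermodule lying in the block $m\alpha_i$ over $\MH_m$. We show by induction on $m$ that $L$ has length at least $m!$ over $A\otimes\MA_m$. The case $m=0$ is clear.

The element $R=R_{\Lambda_i}(X_1)$ is nilpotent on $L$. Let $a$ be minimal with $R^aL=0$, so that $L$ is an $\MH_m^{a\Lambda_i}$-supermodule. For $\lambda=a\Lambda_i$ we have
\[
f_i[i^s]=\sum_{p=0}^s(a-2p)[i^{s+1}]=(s+1)(a-s)[i^{s+1}].
\]
Corollary \ref{blocks} says that $f_i^m[\emptyset]\neq0$, so $a\ge m$. Now $L\supsetneq RL\supsetneq\cdots\supsetneq R^aL=0$ is a chain of supermodules over $(A\otimes\MA_1)\otimes\MH_{m-1}$. By induction each of its $a$ quotients has length at least $(m-1)!$ over $A\otimes\MA_m$. This proves the claim.

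Taking $A=F$ shows that $L(i^m)$ is irreducible. Any irreducible in the block contains $L(i)^{\MARU m}$, and so is a quotient of $L(i^m)$.

An odd involution of $L(i)^{\MARU m}$ induces one of $L(i^m)$. Conversely, an odd involution of $L(i^m)$ makes it an $A\otimes\MH_m$-supermodule, where $A$ is the Clifford superalgebra on one generator. If $L(i)^{\MARU m}$ had type $\TM$, every composition factor over $A\otimes\MA_m$ would have dimension $2\kappa(m\alpha_i)$. The claim would then contradict $\dim L(i^m)=m!\,\kappa(m\alpha_i)$.
\end{proof}

\subsection{Kashiwara operators}\label{ops}
In this subsection $\Ind$ denotes induction from a parabolic subalgebra of an affine superalgebra.

\begin{Lem}\label{string}
Fix $i\in I$. Let $N\in B(\infty)$ satisfy $\ep_i(N)=0$, and let $m\ge0$. Then $N\langle i^m\rangle=\Cosoc\Ind N\MARU L(i^m)$ is irreducible of the same type as $N\MARU L(i^m)$, and
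\[
\ep_i(N\langle i^m\rangle)=m,\qquad\Delta_{i^m}N\langle i^m\rangle\cong N\MARU L(i^m).
\]
Every element of $B(\infty)$ arises from a unique pair $(N,m)$.
\end{Lem}

\begin{proof}
Put $Z=\Ind N\MARU L(i^m)$. No word in $\ch N$ ends in $i$. So Lemma \ref{shuffle} gives $\Delta_{i^m}Z=N\MARU L(i^m)$ and $\ep_i(Z)=m$. Since $\Delta_{i^m}Z$ is irreducible and generates $Z$, every proper subsupermodule is killed by $\Delta_{i^m}$, and so is their sum. This proves irreducibility and the two formulas. An odd involution of $N\MARU L(i^m)$ induces one of the cosocle, and an odd involution of the cosocle restricts to $\Delta_{i^m}$. So the types agree.

Given $M\in B(\infty)$, put $m=\ep_i(M)$. By Theorem \ref{kato}, $\Delta_{i^m}M$ contains some irreducible $N\MARU L(i^m)$, and $\ep_i(N)=0$ by the maximality of $m$. Frobenius reciprocity gives $M\cong N\langle i^m\rangle$. The two formulas give uniqueness.
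\end{proof}

\begin{Cor}\label{type}
An irreducible in the block $\beta$ has type $\TQ$ exactly when $\beta$ is odd. Hence, for $M,N\in B(\infty)$, the character of $M\MARU N$ is the concatenation of $\ch M$ and $\ch N$.
\end{Cor}

\begin{proof}
Every irreducible other than $\one$ is $N\langle i^m\rangle$ for some $i$ and some $m>0$, so the first claim follows by induction on the rank. For the second, note that $\kappa(\beta+\gamma)$ equals $\kappa(\beta)\kappa(\gamma)/2$ if $\beta$ and $\gamma$ are both odd, and $\kappa(\beta)\kappa(\gamma)$ otherwise.
\end{proof}

It follows that, for $M\in B(\infty)$,
\begin{equation}\label{divided}
e_i^{(m)}\ch M=\sum_{N\in B(\infty)}[\Delta_{i^m}M:N\MARU L(i^m)]\,\ch N.
\end{equation}
This is $0$ if $\ep_i(M)<m$, and is $\ch N$ if $M=N\langle i^m\rangle$. It also shows that $\langle\MF_\Z,\ch M\rangle\subseteq\Z$.

\begin{Lem}\label{dual}
For each $M\in B(\infty)$ there is a homogeneous $u_M\in\MF_\Z$ with $\langle u_M,\ch M'\rangle=\delta_{M,M'}$ for all $M'\in B(\infty)$. In particular, $\ch$ is injective on $K(\infty)_\Q$.
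\end{Lem}

\begin{proof}
There are finitely many irreducibles of each rank $n$, since each is a quotient of a supermodule induced from an irreducible integral $\MA_n$-supermodule. We use induction on $n$, starting from $u_\one=1$. For fixed $n>0$ and $i$, we treat the $M=N\langle i^m\rangle$ with $m>0$ by descending induction on $m$. By \eqref{divided}, the element $u=u_Ne_i^{(m)}$ satisfies $\langle u,\ch M'\rangle=\delta_{M,M'}$ whenever $\ep_i(M')\le m$. So we can take
\[
u_M=u-\sum_{\ep_i(M')>m}\langle u,\ch M'\rangle\,u_{M'},
\]
where $M'$ runs over irreducibles of rank $n$.
\end{proof}

The Kashiwara operators on $B(\infty)$ are defined by
\[
\Tf_iM=\Cosoc\Ind M\MARU L(i),\qquad\Soc\Delta_iM\cong\Te_iM\MARU L(i),
\]
with $\Te_iM=0$ if $\ep_i(M)=0$. The next lemma shows that this makes sense.

\begin{Lem}\label{kashiwara}
Let $M=N\langle i^m\rangle$. Then $\Tf_iM\cong N\langle i^{m+1}\rangle$. If $m>0$, then $\Soc\Delta_iM\cong N\langle i^{m-1}\rangle\MARU L(i)$, and
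\[
e_i[M]\in m\,[N\langle i^{m-1}\rangle]+\operatorname{span}\{[M']\mid M'\in B(\infty),\ \ep_i(M')<m-1\}.
\]
\end{Lem}

\begin{proof}
Let $N$ have rank $n$, and consider the irreducible $\MH_n\otimes\MA_{m+1}$-supermodule $Z=N\MARU L(i)^{\MARU(m+1)}$. Inducing $Z$ to $\MH_{n,m+1}$ gives $N\MARU L(i^{m+1})$: it maps onto that supermodule, and the dimensions agree by Theorem \ref{kato}. Also $Z$ embeds in the irreducible $M\MARU L(i)$, and so generates it. Hence $\Ind M\MARU L(i)$ is a non-zero quotient of $\Ind N\MARU L(i^{m+1})$, and has the same cosocle.

For $M'\in B(\infty)$, Frobenius reciprocity gives
\[
\Hom(M'\MARU L(i),\Delta_iM)\cong\Hom(\Tf_iM',M).
\]
This is zero unless $M'\cong N\langle i^{m-1}\rangle$. In that case its dimension is $\dim\End M$, which equals $\dim\End(M'\MARU L(i))$ by Corollary \ref{type}. This determines the socle.

Finally, $e_i[M]$ involves only irreducibles with $\ep_i\le m-1$. Let $c_{N'}$ be the coefficient of $[N'\langle i^{m-1}\rangle]$ in it. Applying $e_i^{(m-1)}\circ\ch$ and using \eqref{divided} gives $m\ch N=\sum_{N'}c_{N'}\ch N'$. Lemma \ref{dual} finishes the proof.
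\end{proof}

\section{Hecke-Clifford superalgebras and crystals of type $D^{(2)}_l$}\label{final}

\subsection{Lie-theoretic description of $K(\lambda)$}

\begin{Thm}\label{hw}
Let $\lambda\in P^+$.
\begin{enumerate}
\item Let $e_i$ and $f_i$ act on $K(\lambda)_\Q$ as in Definition \ref{root}, and let $h_i$ act on the block $\beta$ by $\langle h_i,\lambda-\beta\rangle$. This defines a $U_\Q$-module isomorphic to $V(\lambda)$, with $[\one]$ corresponding to $v_\lambda$.
\item The canonical pairing and the Shapovalov form satisfy $\langle p,x\rangle=(\omega p,x)$ for $p\in K(\lambda)^*$ and $x\in K(\lambda)$. In particular, $\omega$ is injective.
\item $\omega K(\lambda)^*=U^-_\Z[\one]$, and $K(\lambda)$ is its dual lattice.
\end{enumerate}
\end{Thm}

\begin{proof}
By \eqref{commute} and Lemma \ref{dual}, $\ch$ identifies $K(\lambda)_\Q$ with a submodule of $\Sh$ containing $[\emptyset]$. Corollary \ref{blocks} is the hypothesis of Proposition \ref{recog}. This proves (1).

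The functor $\Ind_i$ is left adjoint to the exact functor $\Res_i$, so it preserves projectives. Define $f_i$ on $\Q\otimes K(\lambda)^*$ by $f_i[P]=[\Ind_iP]/\nu_i(\beta)$ for $P$ in the block $\beta$. Theorem \ref{key} and the injectivity of $\ch$ give $\omega f_i=f_i\omega$. By Corollary \ref{type}, the canonical pairing on the block $\beta$ is $\dim\Hom/t(\beta)$. So for $N$ in the block $\beta+\alpha_i$, \eqref{two} gives
\[
\langle f_i[P],[N]\rangle=\frac{\dim\Hom(P,\Res_iN)}{\nu_i(\beta)\,t(\beta+\alpha_i)}=\frac{\dim\Hom(P,\Res_iN)}{t(\beta)\,\nu_i(\beta+\alpha_i)}=\langle[P],e_i[N]\rangle.
\]
For $u\in\MF$, let $\tau(u)$ be the corresponding reversed polynomial in the $f_i$, and put $p_u=\tau(u)[\one]\in\Q\otimes K(\lambda)^*$. Then $\omega p_u=\tau(u)v_\lambda$, and
\[
\langle p_u,x\rangle=\langle u,\ch x\rangle=(v_\lambda,ux)=(\omega p_u,x)\qquad(x\in K(\lambda)).
\]
For $u\in\MF_\Z$ these numbers are integers, so $p_u\in K(\lambda)^*$. By Lemma \ref{dual}, $p_{u_M}=[P_M]$ for $M\in B(\lambda)$. Hence $K(\lambda)^*=\{p_u\mid u\in\MF_\Z\}$. Since the canonical pairing is perfect over $\Z$ in each degree, (2) and (3) follow.
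\end{proof}

\subsection{Lie-theoretic description of $K(\infty)$}
Give $K(\infty)$ the product $[M][N]=[\Ind M\MARU N]$ for irreducible $M$ and $N$. Give it the coproduct obtained by restricting to the $\MH_{m,n}$ and identifying $[M\MARU N]$ with $[M]\otimes[N]$. Let $\{\delta_M\}$ be the basis of $K(\infty)^*$ dual to $B(\infty)$.

\begin{Thm}\label{hopf}
$K(\infty)$ is a commutative graded Hopf algebra over $\Z$. There is an isomorphism of graded Hopf algebras $U^+_\Z\to K(\infty)^*$ sending $e_i^{(r)}$ to $\delta_{L(i^r)}$.
\end{Thm}

\begin{proof}
By Lemma \ref{shuffle} and Corollary \ref{type}, the injection $\ch\colon K(\infty)\to\Sh$ respects products and coproducts. So $K(\infty)$ is a commutative connected graded bialgebra, and hence a Hopf algebra. The transpose $\pi\colon\MF\to\Q\otimes K(\infty)^*$ is a map of graded Hopf algebras. It sends $e_i^{(r)}$ to $\delta_{L(i^r)}$ by Theorem \ref{kato}, and maps $\MF_\Z$ onto $K(\infty)^*$ by Lemma \ref{dual}.

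It remains to find the kernel. Since $K(\infty)$ is the union of the $K(\lambda)$, Theorem \ref{hw} shows that $\pi(u)=0$ exactly when $(v_\lambda,uV(\lambda))=0$ for every $\lambda$. This means that $\tau(u)v_\lambda=0$ for every $\lambda$. By (L2), this holds exactly when $u$ is zero in $U^+_\Q$.
\end{proof}

\subsection{Lie-theoretic descriptions of $B(\infty)$ and $B(\lambda)$}
For $M\in B(\infty)$ in the block $\beta$, put $\wt M=-\beta$ and $\varphi_i(M)=\ep_i(M)+\langle h_i,\wt M\rangle$.

The subset $B(\lambda)\sqcup\{0\}$ is stable under $\Te_i$. For $M\in B(\lambda)$, put $\Tf^\lambda_iM=\Tf_iM$ if this lies in $B(\lambda)$, and $\Tf_i^\lambda M=0$ otherwise. Put $\wt^\lambda M=\lambda-\beta$ and $\varphi_i^\lambda(M)=\max\{m\mid(\Tf_i^\lambda)^mM\ne0\}$.

\begin{Thm}\label{crystal}
With these structures, $B(\lambda)$ and $B(\infty)$ are crystals isomorphic to $\B(\lambda)$ and $\B(\infty)$.
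\end{Thm}

\begin{proof}
By Lemmas \ref{string} and \ref{kashiwara}, $\Te_i$ and $\Tf_i$ are mutually inverse where they are non-zero, and $\ep_i(M)$ is the number of times $\Te_i$ can be applied to $M$. By \eqref{divided} and Lemma \ref{kashiwara}, $B(\lambda)$ is a perfect basis of $K(\lambda)_\Q\cong V(\lambda)$, whose arrows are given by the $\Tf_i^\lambda$. Proposition \ref{perfect} gives an isomorphism of colored graphs $B(\lambda)\cong\B(\lambda)$ preserving weights. On both sides $\ep_i$ and $\varphi_i$ are the distances to the two ends of an $i$-string, so this is an isomorphism of crystals.

Now fix $n$. If all $\lambda(h_i)$ are large, then $B(\lambda)$ contains the finitely many irreducibles of rank at most $n$. By (L4), the graphs $B(\infty)$ and $\B(\infty)$ are therefore isomorphic within distance $n$ of their highest vertices. Such an isomorphism is unique, because every vertex is reached from the highest one by the $\Tf_i$. So these isomorphisms are compatible as $n$ grows, and give an isomorphism of colored graphs $B(\infty)\cong\B(\infty)$. On both sides the graph determines $\wt$ and $\ep_i$, and hence $\varphi_i$.
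\end{proof}

Corollary \ref{blocks} and Theorems \ref{hw}, \ref{hopf} and \ref{crystal} together prove Theorem \ref{main}.

\end{document}
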